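# Graphic vehicle routing by pairing: a short proof of the Mömke–Zhou bound and a 15/8-approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mömke and Zhou proved a tight lower bound for capacitated vehicle routing in unweighted graphs, and combined it with the Sebő–Vygen TSP algorithm to obtain a 1.95-approximation. We prove their bound at full strength in a few lines, by pairing the first half of the terminals of a tour with the second half. Pairing the first quarter with the last quarter also removes the need for the Sebő–Vygen theorem. It leads to a 15/8-approximation whose only black box is minimum-weight perfect matching.

## 1. Introduction

Let $G$ be a connected, simple, unweighted graph on $V\cup\{O\}$, where $V$ is a set of $n$ *terminals* and $O$ is the *depot*. Let $k\ge1$ be an integer. A *tour* is a closed walk from $O$, and it may serve at most $k$ of the terminals it visits. The *graphic capacitated vehicle routing problem* (graphic CVRP) asks for tours of minimum total length, denoted $\mathrm{opt}$, such that every terminal is served by one tour.

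Write $d(v)$ for the distance from $O$ to $v$, and put
$$\mathrm{rad}=\frac2k\sum_{v\in V}d(v).$$
A *salesman tour* is a closed walk $S$ through all vertices. Its length is $|S|$, and $\tau$ denotes the minimum such length. Concatenating the tours of an optimal solution shows that $n\le\tau\le\mathrm{opt}$.

### Previous results

Haimovich and Rinnooy Kan [8] proved $\mathrm{opt}\ge\mathrm{rad}$ and introduced *iterated tour partitioning* (ITP), which cuts a salesman tour into feasible tours. The main theorem of Mömke and Zhou [9] strengthens this bound for graphs.

**Theorem 1 (Structure Theorem [9]).**
$$\mathrm{opt}\ \ge\ \mathrm{rad}+\frac n2-\frac n{2k^2}.$$

They deduce the following guarantee.

**Theorem 2 ([9]).** *If $S$ is a salesman tour with $|S|\le\beta n+\gamma\tau$, where $\beta\ge\frac12$ and $\gamma\ge0$, then ITP applied to $S$ is a $(\beta+\gamma+\frac12)$-approximation.*

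With Christofides' algorithm [4] and an $\alpha$-approximation for graphic TSP, Theorem 2 gives the ratio $\frac54+\frac\alpha2$. The value $\alpha=\frac75$ of Sebő and Vygen [10] gives the ratio $1.95$ of [9]. The recent value $\alpha=\frac{89}{64}$ of Gupta, Sohrabi and Tunçel [7] gives $\frac{249}{128}\approx1.945$, the best ratio I know of for arbitrary $k$. For general metrics, a recent construction of Zhao and Xiao [12] based on weighted matroid parity gives ratio $2$.

The only earlier proof of Theorem 1 that I know is the original one. It splits each tour at a farthest vertex and selects two representatives of each distance level. It then introduces a deviation parameter, proves a square-root bound in two parity cases, and eliminates the parameter by completing a square. A further algebraic identity handles tours that are not full.

### What is new

First, Section 2 proves Theorem 1 by summing one immediate inequality over pairs of terminals. The proof uses no outside result, no level sets, no square roots and no optimization. Section 3 recovers Theorem 2 and the ratio $1.95$ from it.

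Second, the deepest ingredient of the ratio $1.95$ is the Sebő–Vygen theorem, which rests on ear decompositions and matroid intersection. Section 4 replaces it with two elementary lemmas and obtains a better ratio. This answers the main open question of [9].

**Theorem 3.** *Graphic CVRP has a deterministic polynomial-time $\frac{15}{8}$-approximation. The algorithm uses only shortest paths, two minimum-weight perfect matchings, an Euler tour and ITP.*

**Credit for ideas.** The observation that travel between terminals creates slack in $\mathrm{opt}\ge\mathrm{rad}$ is used in other forms in [2, 3, 11]. The tour bound in Lemma 6 is due to Zhao and Xiao [12], who attain it in all metrics by matroid parity. Our contribution there is an elementary construction for graphs. The device of keeping one edge from each of a family of stars, and otherwise paying two to reconnect, appears in [7] with stars from a depth-first search. Our stars come from the distances to the depot. The parity arguments in Lemma 5 are classical [4, 6].

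## 2. Proof of the Structure Theorem

Fix an optimal solution in which every tour serves a terminal. It has $t\ge n/k$ tours. Consider one of them. Let $L$ be its length, let $v_1,\dots,v_m$ be the terminals it serves in order of first visit, and let $D=\sum_i d(v_i)$. Then $m\le k$ and $L\ge m+1$.

For $i\le j$, the tour takes at least $d(v_i)$ steps to reach $v_i$, at least $j-i$ more to reach $v_j$, and at least $d(v_j)$ more to return. Hence
$$d(v_i)+d(v_j)\le L-(j-i).\tag{1}$$

Let $a=\lfloor m/2\rfloor$, and pair $v_i$ with $v_{i+m-a}$ for $i=1,\dots,a$. By (1), each pair contributes at most $L-(m-a)$ to $D$, and an unpaired terminal contributes at most $L/2$. Since $4a(m-a)=m^2-(m-2a)^2\ge m^2-1$,
$$2D\ \le\ mL-2a(m-a)\ \le\ mL-(m-1)\frac{m+1}2.\tag{2}$$
As $k\ge m$ and $L\ge\frac{m+1}2$, it follows that
$$kL-2D\ \ge\ (k-m)L+(m-1)\frac{m+1}2\ \ge\ (k-1)\frac{m+1}2.$$
Sum over the $t$ tours and divide by $k$:
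$$\mathrm{opt}-\mathrm{rad}\ \ge\ \Bigl(1-\frac1k\Bigr)\frac{n+t}2\ \ge\ \Bigl(1-\frac1k\Bigr)\Bigl(1+\frac1k\Bigr)\frac n2\ =\ \frac n2-\frac n{2k^2}.\qquad\blacksquare$$

**Remarks.** Inequality (2) is exactly the Structure Lemma of [9]. The proof works in every metric in which distinct points are at distance at least $1$. For odd $k$, the bound is attained by cycles of length $k+1$ that share only the depot [9].

## 3. The approximation guarantees of Mömke and Zhou

For completeness we include the standard analysis of ITP.

**Lemma 4 ([1, 8]).** *Given a salesman tour $S$, ITP finds a feasible solution of cost at most $\mathrm{rad}+(1-\frac1k)|S|$.*

*Proof.* Start $S$ at $O$, list the terminals $w_1,\dots,w_n$ in order of first visit, and put $w_0=w_{n+1}=O$. This divides $S$ into legs from $w_i$ to $w_{i+1}$, for $0\le i\le n$.

For a residue $r$ modulo $k$, replace each leg with $i\equiv r$ by a trip through the depot, of length $d(w_i)+d(w_{i+1})$. Cutting at these depot visits gives tours that serve at most $k$ terminals each. ITP returns the best of these $k$ solutions, possibly after shortcutting. Each leg is replaced for exactly one residue, so the average cost is at most $\mathrm{rad}+(1-\frac1k)|S|$. $\square$

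*Proof of Theorem 2.* Theorem 1 implies $\mathrm{rad}\le\mathrm{opt}-(1-\frac1k)\frac n2$. By Lemma 4 and $n\le\tau\le\mathrm{opt}$, the cost of ITP is at most
$$\mathrm{opt}+\Bigl(1-\frac1k\Bigr)\Bigl(\bigl(\beta-\tfrac12\bigr)n+\gamma\tau\Bigr)\ \le\ \bigl(\beta+\gamma+\tfrac12\bigr)\mathrm{opt}.\qquad\blacksquare$$

Christofides' tour has length at most $n+\tau/2$. The shorter of this tour and an $\alpha$-approximate tour has length at most the average of the two bounds, $\frac n2+(\frac14+\frac\alpha2)\tau$. Theorem 2 then gives the ratio $\frac54+\frac\alpha2$, which is $1.95$ for the $\frac75$-approximation of [10].

## 4. Ratio 15/8 from perfect matchings

Let $\prec$ be a linear order of the vertices by nondecreasing $d$. For a terminal $v$, let $P(v)$ be the set of neighbours of $v$ that precede it. This set is nonempty, since it contains the predecessor of $v$ on a shortest path from $O$.

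Call a multiset $F$ of edges of $G$ *good for $\prec$* if

- every vertex has even degree in $F$, and
- for every terminal $v$, $F$ contains an edge from $v$ to $P(v)$.

Repeatedly following edges to earlier vertices leads from any terminal to $O$. A good multiset is therefore connected and spanning, and its Euler tour is a salesman tour of length $|F|$.

**Algorithm.**

1. Take two orders by nondecreasing $d$ that break all ties in opposite ways.
2. For each order, compute a smallest good multiset.
3. Let $S$ be an Euler tour of the smaller of the two, and apply ITP to $S$.

**Lemma 5.** *For either order, a smallest good multiset can be found with one minimum-weight perfect matching. Its size is at most $n+\tau/2$.*

*Proof.* Form a complete graph whose $2n$ nodes are the sets $\{v\}$ and $P(v)$ for $v\in V$. Equal sets count as separate nodes. The weight between two nodes is the distance in $G$ between the two sets. Compute a minimum-weight perfect matching, which takes polynomial time [5], and let $\mu$ be its weight.

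*There is a good multiset of size $n+\mu$.* Join each matched pair of sets by a shortest path, possibly of length zero. Let $p(v)\in P(v)$ be the endpoint used for the node $P(v)$, and add the $n$ edges $vp(v)$. Each node accounts for one end of a path and one end of an added edge, both at the same vertex. So all degrees are even, and the multiset is good.

*No good multiset $F$ is smaller.* For each terminal $v$, delete from $F$ one edge $vp(v)$ with $p(v)\in P(v)$. These $n$ edges are distinct, because $v$ is the later endpoint of its edge. Consider the list of $2n$ entries $v,p(v)$, for $v\in V$. The odd-degree vertices of the remaining multigraph are exactly those that occur an odd number of times in this list.

Pair off equal entries at cost zero, leaving one entry for each odd-degree vertex. In any multigraph the odd-degree vertices can be paired by edge-disjoint paths: delete a path between two of them in the same component, and repeat. We obtain a perfect matching of the nodes of weight at most $|F|-n$. Thus $|F|\ge n+\mu$.

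*Finally, $\mu\le\tau/2$.* Choose each $p(v)\in P(v)$ arbitrarily, and sort the $2n$ entries $v,p(v)$ by first visit along an optimal salesman tour. The two ways of pairing cyclically consecutive entries give two perfect matchings of total weight at most $\tau$. $\square$

Return to the optimal solution of Section 2. For each of its tours, keep the notation $L,m,D$ and put $R=\max_i d(v_i)$, so that $2R\le L$. A sum without an index runs over these tours.

**Lemma 6.** $\;|S|\le\sum(2L-2R)$.

*Proof.* Split each tour, at a terminal with $d=R$, into two walks. Direct both walks from the depot to that terminal.

Fix one of the two orders. Start with all edges of the optimal solution, with multiplicity. For each step $u\to v$ with $v\prec u$ and $v\ne O$, add two copies of an edge from $v$ to $P(v)$. All degrees remain even. Every terminal $v$ is entered by some step $u\to v$, and then either $u\in P(v)$ or we have added an edge from $v$ to $P(v)$. The resulting multiset is therefore good.

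Now average over the two orders. A step $u\to v$ causes on average at most $0$, $1$ or $2$ added edges, according as $d(v)-d(u)$ is $1$, $0$ or $-1$. In each case this bound equals $1-(d(v)-d(u))$. Over the two walks of a tour, these quantities telescope to $L-2R$. So one of the two orders has a good multiset of size at most $\sum L+\sum(L-2R)$. $\square$

*Proof of Theorem 3.* Lemma 5 and $\tau\le\mathrm{opt}$ give $|S|\le\sum(m+L/2)$. Averaging this with Lemma 6 gives
$$|S|\le\sum\sigma,\qquad\text{where }\ \sigma=\frac m2+\frac{5L}4-R.$$
By Lemma 4, it suffices to prove for each tour that
$$\frac{2D}k+\Bigl(1-\frac1k\Bigr)\sigma\ \le\ \frac{15}8L.\tag{3}$$

Repeat the pairing of Section 2 with $a=\lfloor m/4\rfloor$, and bound the distance of each unpaired terminal by $R$. By (1),
$$D\ \le\ a(L-m+a)+(m-2a)R\ =\ mR+a(L-2R)-a(m-a).$$
Here $a\le m/4$, $\;L-2R\ge0$, and $a(m-a)\ge a\cdot\frac{3m}4\ge\frac{m-3}4\cdot\frac{3m}4$. Therefore
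$$2D\ \le\ m\Bigl(R+\frac L2-\frac{3m}8\Bigr)+\frac{9m}8.\tag{4}$$

Put $X=\frac{15}8L-\sigma=R+\frac{5L}8-\frac m2$. From $L\ge m$ and $R\le L/2$ we get
$$X\ \ge\ R+\frac L2-\frac{3m}8\ \ge\ 0\qquad\text{and}\qquad\sigma\ \ge\ \frac m2+\frac{3L}4\ \ge\ \frac{9m}8.$$
So (4) gives $2D\le mX+\sigma\le kX+\sigma$. The left side of (3) is thus at most $X+\sigma=\frac{15}8L$. $\blacksquare$
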